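\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Coker}{\operatorname{Coker}}
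\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tate}{\smash{\widehat{\operatorname{Ext}}}}
\newcommand{\res}[1]{\operatorname{res}\widehat{#1}}
\newcommand{\cores}[1]{\operatorname{cores}\widehat{#1}}
\newcommand{\Bd}{B^{\dagger}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Balance for Tate cohomology by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the balance theorem of Sather-Wagstaff, Sharif and White for Tate cohomology in abelian categories, by identifying both Tate cohomology groups with one absolute Ext group. The argument works in every degree and needs fewer hypotheses. We then determine when Tate cohomology with respect to semidualizing modules is balanced. This includes the dualizing case, but an example shows that balance, as originally stated for arbitrary semidualizing modules, can fail.
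\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the balance theorem of Sather-Wagstaff, Sharif and White~\cite[(6.1)]{SSW}, whose theory of Tate cohomology in an abelian category $\cA$ extends that of Avramov and Martsinkovsky~\cite{AM}. We prove it using little more than the long exact sequences for Ext, and we apply it to semidualizing modules. (All references to~\cite{SSW} are to the arXiv version of July 2009.)

Fix subcategories $\cW$ and $\cV$ of $\cA$, for instance the projective and the injective modules over a ring. A \emph{Tate $\cW$-resolution} $T\to W\to M$ consists of a proper resolution $W$ of $M$ and a totally acyclic complex $T$ that agrees with $W$ in high degrees. The cohomology of $\Hom(T,N)$ is denoted $\Tate_{\cW\cA}(M,N)$. Dually, a \emph{Tate $\cV$-coresolution} $N\to V\to S$ gives the cohomology $\Tate_{\cA\cV}(M,N)$ of $\Hom(M,S)$. Balance is the assertion that the two agree. Our main result is proved in~\eqref{prfA}; its notation is explained in Section~\ref{sec1}.

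\begin{intthm}\label{thmA}
Assume that $\cW\perp\cW$, $\cV\perp\cV$, $\cG(\cW)\perp\cV$ and $\cW\perp\cG(\cV)$, and that
$\Ext^{\geq1}_{\cW\cA}(\res{\cW},\cV)=0=\Ext^{\geq1}_{\cA\cV}(\cW,\cores{\cV})$.
For all $M\in\res{\cG(\cW)}$ and $N\in\cores{\cG(\cV)}$ and all $n\in\mathbb Z$, one has
$$\Tate^n_{\cW\cA}(M,N)\cong\Tate^n_{\cA\cV}(M,N).$$
\end{intthm}

This contains~\cite[(6.1)]{SSW}, which also imposes closure conditions on $\cW$ and $\cV$, and which reaches the degrees $n\leq 0$ only when $\res{\cW}=\cores{\cV}$. The idea is to move $e\gg0$ steps into the negative halves of both $T$ and $S$. Each of the two Tate groups then becomes the absolute group
$$\Ext^{n+2e}\bigl(\Coker(T_{1-e}\to T_{-e}),\ \Ker(S^{-e}\to S^{1-e})\bigr),$$
by three applications of the fact that acyclic resolutions compute Ext.

Balance over Gorenstein rings goes back to Iacob~\cite{I} and to Asadollahi and Salarian~\cite{AS}. The proof in~\cite{SSW} compares Hom-complexes built from strict resolutions, and it uses a horseshoe lemma for Tate resolutions to descend to $n\leq0$. For projective and injective modules over any ring, balance in all degrees is due to Christensen and Jorgensen~\cite{CJ}, who use pinched complexes. The shortest earlier proof that we know is that of Enochs, Estrada and Iacob~\cite{EEI}. It treats a Gorenstein projective and a Gorenstein injective module, by constructing a homology theory for bicomplexes with exact rows and columns and chasing elements in $\Hom(T,S)$. For approaches through complete cohomology, see~\cite{GL,GLY,HZZZ}.

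The tool used here is classical; for instance, a Tate group is rewritten as an absolute Ext group in~\cite[(2.3)]{AV}. Our point is that shifting in both variables already gives balance, so that no bicomplex or substitute for one is needed. For projective and injective modules, the whole proof is Lemma~\ref{shift} and the two displays in the proof of Theorem~\ref{core}, and it covers all modules of finite Gorenstein dimension at once. The remaining work for Theorem~\ref{thmA} consists of two mapping cone arguments, one of which only shows that the Tate groups are defined. No result of~\cite{SSW} is used.

The application to semidualizing modules is proved in~\eqref{prfB}.

\begin{intthm}\label{thmB}
Let $B$ and $C$ be semidualizing modules over a commutative ring $R$, with $B$ being $\mathrm G_C$-projective, and put $\Bd=\Hom_R(B,C)$. For $M\in\res{\cG(\cP_B)}$ and $N\in\cores{\cG(\cI_{\Bd})}$, there are isomorphisms
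$$\Tate^n_{\cP_B}(M,N)\cong\Tate^n_{\cI_{\Bd}}(M,N)\qquad\text{for all }n\in\mathbb Z$$
under any one of the following conditions:
\begin{enumerate}[\quad\rm(a)]
\item $R$ is noetherian and $C$ is dualizing;
\item $M$ is in the Auslander class $\cA_{\Bd}$ and $N$ is in the Bass class $\cB_B$;
\item $\cG(\cP_B)\perp\cI_{\Bd}$ and $\cP_B\perp\cG(\cI_{\Bd})$.
\end{enumerate}
Conversely, if the isomorphism holds for one $n$ and all such $M,N$, then {\rm(c)} holds.
\end{intthm}

The last theorem in the introduction of~\cite{SSW} makes two assertions: that these isomorphisms exist for all $n$ in case~(a), and that they exist for $n\geq1$ with no extra condition. We do not prove the second assertion as stated, because it is false. Theorem~\ref{thmB} establishes it for exactly those $R$, $B$ and $C$ for which it is true. The counterexample is built in~\eqref{prfC}.

\begin{intthm}\label{thmC}
There are an artinian local ring $R$, a semidualizing $R$-module $C$, and modules $M\in\cG(\cP_R)$ and $N\in\cI_C$ such that
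$$\Tate^n_{\cP_R}(M,N)\neq0=\Tate^n_{\cI_C}(M,N)\qquad\text{for all }n\in\mathbb Z.$$
Thus, the isomorphisms of Theorem~\ref{thmB} can fail for $B=R$.
\end{intthm}

The paper is arranged as follows. Section~\ref{sec1} fixes notation and records the dimension shifting lemma. Section~\ref{sec2}, which is not needed for Theorem~\ref{thmA}, verifies orthogonality relations for semidualizing modules. The two cone arguments are in Section~\ref{sec3}, and the three theorems are proved in Section~\ref{sec4}.

\section{Categories, Resolutions, and Dimension Shifting}\label{sec1}

We first recall the terms that occur in Theorem~\ref{thmA}.

\begin{defn}
Subcategories of the abelian category $\cA$ are full and closed under isomorphisms and finite direct sums. We write $\Ext$ for Yoneda Ext in $\cA$; it has long exact sequences in both variables~\cite[Ch.~XII]{M}. For objects or classes of objects, $\cX\perp\cY$ means that $\Ext^{\geq1}(X,Y)=0$ whenever $X\in\cX$ and $Y\in\cY$. The \emph{dual} of a statement is obtained by passing to $\cA^{\mathrm{op}}$ and exchanging $\cW$ and $\cV$.

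Resolutions carry lower indices and coresolutions carry upper indices. For complexes $X$ and $Y$ indexed in these two ways, set
$$\Omega_iX=\Coker(X_{i+1}\to X_i)\qquad\text{and}\qquad\Omega^jY=\Ker(Y^j\to Y^{j+1}).$$
The hard truncation of $X$ is written $X_{\geq i}$. The cone of a morphism $\alpha\colon T\to X$ has terms $X_i\oplus T_{i-1}$ and differential
$\left(\begin{smallmatrix}\partial&\alpha\\0&-\partial\end{smallmatrix}\right)$.
\end{defn}

\begin{defn}
A \emph{$\cW$-resolution} of $M$ is an exact sequence $\cdots\to W_1\to W_0\to M\to0$ with all $W_i\in\cW$, abbreviated $W\to M$. It is \emph{proper} if it stays exact under $\Hom(U,-)$ for every $U\in\cW$, and then $\Ext^n_{\cW\cA}(M,N)=\HH^n\Hom(W,N)$. The objects that have a bounded $\cW$-resolution form the class $\res{\cW}$. Proper coresolutions, $\Ext_{\cA\cV}$ and $\cores{\cV}$ are defined dually.

A complex $T$ with terms in $\cW$ is \emph{totally $\cW$-acyclic} if $T$, $\Hom(U,T)$ and $\Hom(T,U)$ are exact for every $U\in\cW$. The objects $\Omega_iT$ of all such complexes form the subcategory $\cG(\cW)$, which contains $\cW$.
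\end{defn}

\begin{defn}
A \emph{Tate $\cW$-resolution} of $M$ is a diagram $T\xra{\alpha}W\to M$ in which $W\to M$ is a proper $\cW$-resolution, $T$ is totally $\cW$-acyclic, and the morphism $\alpha$ is an isomorphism in all large degrees. A \emph{Tate $\cV$-coresolution} $N\to V\xra{\beta}S$ is the dual notion. Following~\cite{SSW}, set
$$\Tate^n_{\cW\cA}(M,N)=\HH^n\Hom(T,N)\qquad\text{and}\qquad\Tate^n_{\cA\cV}(M,N)=\HH^n\Hom(M,S).$$
Our isomorphisms will hold for every choice of $T$ and $S$.
\end{defn}

The next lemma says that acyclic resolutions compute Ext. It is standard, but we include the proof since everything else rests on it.

\begin{lem}\label{shift}
Let $a<n$ be integers, and let $X$ and $Y$ be complexes.
\begin{enumerate}[\quad\rm(a)]
\item If $\HH_i(X)=0$ for $i>a$ and $X_i\perp N$ for $i\geq a$, then
$$\HH^n\Hom(X,N)\cong\Ext^{n-a}(\Omega_aX,N).$$
\item If $\HH^j(Y)=0$ for $j>a$ and $M\perp Y^j$ for $j\geq a$, then
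$$\HH^n\Hom(M,Y)\cong\Ext^{n-a}(M,\Omega^aY).$$
\end{enumerate}
\end{lem}

\begin{proof}
By duality, it suffices to treat (a). The group $\HH^n\Hom(X,N)$ is the cokernel of $\Hom(X_{n-1},N)\to\Hom(\Omega_nX,N)$. The connecting maps of the exact sequences $0\to\Omega_{i+1}X\to X_i\to\Omega_iX\to0$ for $i\geq a$ identify this cokernel with
\[\Ext^1(\Omega_{n-1}X,N)\cong\Ext^2(\Omega_{n-2}X,N)\cong\cdots\cong\Ext^{n-a}(\Omega_aX,N).\qedhere\]
\end{proof}

\begin{fact}\label{perp}
If $\cX\perp\cY$, then the long exact sequences and induction on length give $\cX\perp\res{\cY}$ and $\cores{\cX}\perp\cY$.

If $\cW\perp\cW$, then $\cG(\cW)\perp\cW$ and $\cW\perp\cG(\cW)$. Indeed, for a totally $\cW$-acyclic complex $T$, an object $U\in\cW$ and $m\geq1$, Lemma~\ref{shift}(a) gives $\Ext^m(\Omega_0T,U)\cong\HH^m\Hom(T,U)=0$. The other relation follows in the same way from Lemma~\ref{shift}(b).
\end{fact}

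\section{Semidualizing Modules and Orthogonality}\label{sec2}

In this section, $R$ is a commutative ring and $\cA$ is the category of $R$-modules.

\begin{defn}
An $R$-module $C$ is \emph{semidualizing} if it has a resolution by finite rank free modules, the homothety $R\to\Hom(C,C)$ is bijective, and $C\perp C$. Over a noetherian ring, such a module is \emph{dualizing} if it has finite injective dimension.

The subcategory $\cP_C$ consists of the modules $P\otimes C$ with $P$ projective, and $\cI_C$ of the modules $\Hom(C,I)$ with $I$ injective. We write $\Tate_{\cP_C}$ for $\Tate_{\cP_C\cA}$ and $\Tate_{\cI_C}$ for $\Tate_{\cA\cI_C}$. A module is \emph{$\mathrm G_C$-projective} if it is $\Omega_0X$ for an exact, $\Hom(-,\cP_C)$-exact complex $X$ with $X_i$ projective for $i\geq0$ and $X_i\in\cP_C$ for $i<0$.

A module $L$ is in the \emph{Auslander class} $\cA_C$ if $\Tor_{\geq1}(C,L)=0=\Ext^{\geq1}(C,C\otimes L)$ and the natural map $L\to\Hom(C,C\otimes L)$ is bijective. It is in the \emph{Bass class} $\cB_C$ if $\Ext^{\geq1}(C,L)=0=\Tor_{\geq1}(C,\Hom(C,L))$ and the evaluation map $C\otimes\Hom(C,L)\to L$ is bijective.
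\end{defn}

We quote the following background. Parts (a)--(c) come from~\cite{C,HW,W} and are collected in~\cite[(2.4), (2.6), (2.8), (6.13)]{SSWg}.

\begin{fact}\label{sdm}
Let $B$ and $C$ be semidualizing, and put $\Bd=\Hom(B,C)$.
\begin{enumerate}[\quad(a)]
\item One has $\cI_C\subseteq\cA_C$ and $\cP_C\subseteq\cB_C$. If two terms of a short exact sequence lie in $\cA_C$, or in $\cB_C$, then so does the third.
\item Projective modules are $\mathrm G_C$-projective.
\item If $B$ is $\mathrm G_C$-projective, then $\Bd$ is semidualizing, $B\in\cA_{\Bd}$ and $\Bd\in\cA_B$. If $R$ is also noetherian, then $B\perp C$, $\Bd\perp C$ and $\Hom(\Bd,C)\cong B$.
\item A noetherian ring with a dualizing module has finite Krull dimension, by~\cite[(3.1.17)]{BH}. Over such a ring, every module of finite flat dimension has finite projective dimension; see~\cite[Prop.~6]{J} and~\cite[(II.3.2.6)]{RG}.
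\end{enumerate}
\end{fact}

\begin{lem}\label{sdperp}
Let $B$ and $C$ be semidualizing, with $B$ being $\mathrm G_C$-projective. Put $\cW=\cP_B$ and $\cV=\cI_{\Bd}$.
\begin{enumerate}[\quad\rm(a)]
\item One has $\cW\perp\cB_B$ and $\cA_{\Bd}\perp\cV$, and both $\cB_B$ and $\cA_{\Bd}$ contain $\cW\cup\cV$. Consequently, $\cW\perp\cW$, $\cV\perp\cV$, $\res{\cW}\perp\cV$ and $\cW\perp\cores{\cV}$.
\item If $R$ is noetherian and $C$ is dualizing, then $\cG(\cW)\perp\cV$ and $\cW\perp\cG(\cV)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be projective and $I$ injective. We use the standard isomorphisms
\begin{align}
\Ext^i(P\otimes K,L)&\cong\Hom(P,\Ext^i(K,L))\label{iso1}\\
\Ext^i(K,\Hom(L,I))&\cong\Hom(\Tor_i(K,L),I)\label{iso2}\\
\Tor_i(K,\Hom(L,I))&\cong\Hom(\Ext^i(K,L),I),\label{iso3}
\end{align}
the last of which requires $K$ to have a resolution by finite rank free modules.

(a) The first two relations follow from~\eqref{iso1} and~\eqref{iso2}. The class $\cA_{\Bd}$ contains $B$ and is closed under direct sums and summands, so it contains $\cW$. By~\eqref{iso2} and~\eqref{iso3}, the functor $\Hom(-,I)$ takes $\cA_B$ into $\cB_B$. Since $\Bd\in\cA_B$, this gives $\cV\subseteq\cB_B$. The other two containments are in Fact~\ref{sdm}(a), which now also yields $\res{\cW}\subseteq\cA_{\Bd}$ and $\cores{\cV}\subseteq\cB_B$.

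(b) By Fact~\ref{sdm}(c), applying $\Hom(\Bd,-)$ to a bounded injective resolution of $C$ gives a bounded $\cV$-coresolution of $B$. Hence $B\perp\cG(\cV)$ by Fact~\ref{perp}, and $\cW\perp\cG(\cV)$ by~\eqref{iso1}.

Set $F=\Hom(C,I)$. By~\eqref{iso3}, the module $F$ has finite flat dimension, $\Tor_{\geq1}(B,F)=0$, and $B\otimes F\cong\Hom(\Bd,I)$. Fact~\ref{sdm}(d) provides a bounded projective resolution of $F$, and tensoring it with $B$ gives a bounded $\cW$-resolution of $\Hom(\Bd,I)$. Thus $\cV\subseteq\res{\cW}$, and $\cG(\cW)\perp\cV$ by Fact~\ref{perp}.
\end{proof}

\section{Tate Resolutions}\label{sec3}

We return to an arbitrary abelian category. The first result shows that the groups in Theorem~\ref{thmA} are defined. Under closure hypotheses, it is part of~\cite[(3.6)]{SSW}.

\begin{prop}\label{exist}
If $\cW\perp\cW$, then every $M\in\res{\cG(\cW)}$ has a Tate $\cW$-resolution. Dually, if $\cV\perp\cV$, then every $N\in\cores{\cG(\cV)}$ has a Tate $\cV$-coresolution.
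\end{prop}

\begin{proof}
If $T$ is totally $\cW$-acyclic and $X$ has terms in $\cW$, then every morphism $\varphi\colon T_{\geq d}\to X_{\geq d}$ extends to a morphism $T\to X$. Indeed, $\partial\varphi_d\partial=\partial\partial\varphi_{d+1}=0$, so the exactness of $\Hom(T,X_{d-1})$ gives $\varphi_{d-1}$ with $\varphi_{d-1}\partial=\partial\varphi_d$, and one continues downward.

Now induct on the length of a $\cG(\cW)$-resolution of $M$. If $M=\Omega_0T$ with $T$ totally $\cW$-acyclic, take $T\to T_{\geq0}\to M$. Otherwise, there is an exact sequence $0\to M'\to G\to M\to0$ in which $G\in\cG(\cW)$ and $M'$ has a shorter resolution. Choose Tate resolutions $T'\to W'\to M'$ and $T''\to W''\to G$, and identify $T'$ with $W'$ and $T''$ with $W''$ in degrees $\geq d$, for some $d$.

As $W''$ is proper, the map $M'\to G$ lifts to $f\colon W'\to W''$, and $W=\Cone(f)$ is a $\cW$-resolution of $M$. For $U\in\cW$, the complex $\Hom(U,W)=\Cone(\Hom(U,f))$ resolves $\Hom(U,G)/\Hom(U,M')$. This quotient is $\Hom(U,M)$ because $\cW\perp M'$ by Fact~\ref{perp}. So $W$ is proper.

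Extend $f_{\geq d}$ to $g\colon T'\to T''$. Then $T=\Cone(g)$ is totally $\cW$-acyclic and coincides with $W$ in degrees $>d$. Extending this identification gives $T\to W$.
\end{proof}

The second result converts the hypotheses of Theorem~\ref{thmA} into conditions on $M$ and $N$. It is a version of~\cite[(6.4)]{SSWg}, and the object $K$ in its proof plays the role of the hull of Auslander and Buchweitz~\cite{AB}.

\begin{lem}\label{cone}
\begin{enumerate}[\quad\rm(a)]
\item Assume that $\cG(\cW)\perp\cV$ and $\res{\cW}\perp\cV$. If $M$ has a Tate $\cW$-resolution, then $M\perp\cV$.
\item Assume that $\cW\perp\cG(\cV)$ and $\cW\perp\cores{\cV}$. If $N$ has a Tate $\cV$-coresolution, then $\cW\perp N$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality, it suffices to treat (a). Let $T\xra{\alpha}W\to M$ be a Tate resolution, with $\alpha_i$ invertible for $i\geq d\geq1$. Put $X=\Cone(\alpha)$ and $K=\Omega_0X$. Since $T$ is exact, one has $\HH_i(X)\cong\HH_i(W)=0$ for $i>0$. The split epimorphism
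$$(\partial\alpha_d^{-1}\ \ \id)\colon W_d\oplus T_{d-1}\to T_{d-1}$$
is a cokernel of $X_{d+1}\to X_d$. So $\Omega_dX\in\cW$, and therefore $K\in\res{\cW}$.

Let $U\in\cV$. The complex $\Hom(T,U)$ is exact, because Lemma~\ref{shift}(a) identifies its $i$th cohomology with $\Ext^1(\Omega_{i-1}T,U)=0$. This gives the middle isomorphism below, and the same lemma gives the outer ones: for $m\geq1$,
\[\Ext^m(M,U)\cong\HH^m\Hom(W,U)\cong\HH^m\Hom(X,U)\cong\Ext^m(K,U)=0.\qedhere\]
\end{proof}

\section{Balance}\label{sec4}

The following theorem is the heart of the paper. Its proof uses only Lemma~\ref{shift}.

\begin{thm}\label{core}
Let $T\to W\to M$ be a Tate $\cW$-resolution and $N\to V\to S$ a Tate $\cV$-coresolution. Assume that $M\perp\cV$ and $\cW\perp N$, and that $\Omega_iT\perp\cV$ and $\cW\perp\Omega^iS$ for all $i$. For every $n\in\mathbb Z$ and all $e\gg0$, one has
$$\Tate^n_{\cW\cA}(M,N)\cong\Ext^{n+2e}(\Omega_{-e}T,\Omega^{-e}S)\cong\Tate^n_{\cA\cV}(M,N).$$
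\end{thm}

\begin{proof}
Choose $d\geq0$ such that $T_i\to W_i$ and $V^i\to S^i$ are invertible for $i\geq d$. Let $e\geq0$ satisfy $n+e>d$, and put $G=\Omega_{-e}T$ and $G'=\Omega^{-e}S$. Then
\begin{align*}
\HH^n\Hom(T,N)&\cong\Ext^{n+e}(G,N)\cong\HH^{n+e}\Hom(G,V)\\
&\cong\HH^{n+e}\Hom(G,S)\cong\Ext^{n+2e}(G,G').
\end{align*}
The first isomorphism is Lemma~\ref{shift}(a) with $a=-e$, which applies since $\cW\perp N$. The second and fourth are Lemma~\ref{shift}(b) with $a=0$ and $a=-e$, which applies since $G\perp\cV$. The third holds because $V$ and $S$ agree in degrees $\geq n+e-1$. Dually, the conditions $M\perp\cV$ and $\cW\perp G'$ give
\begin{align*}
\HH^n\Hom(M,S)&\cong\Ext^{n+e}(M,G')\cong\HH^{n+e}\Hom(W,G')\\
&\cong\HH^{n+e}\Hom(T,G')\cong\Ext^{n+2e}(G,G').\qedhere
\end{align*}
\end{proof}

\begin{disc}
When $\cW$ and $\cV$ are the projective and the injective modules over an associative ring, the orthogonality hypotheses of Theorem~\ref{core} hold trivially. One recovers the balance theorems for modules in~\cite{CJ,EEI}, and hence~\cite[(6.3)]{SSW}.
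\end{disc}

\begin{para}\label{prfA}
\emph{Proof of Theorem~\ref{thmA}.}
Since $\cW\perp\cV$, Lemma~\ref{shift} with $a=0$ shows that $\Ext^m_{\cW\cA}(K,U)\cong\Ext^m(K,U)$ for $K\in\res{\cW}$, $U\in\cV$ and $m\geq1$, and dually. So the hypothesis on relative cohomology says that $\res{\cW}\perp\cV$ and $\cW\perp\cores{\cV}$.

Tate (co)resolutions $T\to W\to M$ and $N\to V\to S$ exist by Proposition~\ref{exist}. Lemma~\ref{cone} gives $M\perp\cV$ and $\cW\perp N$. Since $\Omega_iT\in\cG(\cW)$ and $\Omega^iS\in\cG(\cV)$ for all $i$, Theorem~\ref{core} applies. \qed
\end{para}

\begin{para}\label{prfB}
\emph{Proof of Theorem~\ref{thmB}.}
Put $\cW=\cP_B$ and $\cV=\cI_{\Bd}$. Under condition~(c), Lemma~\ref{sdperp}(a) supplies the remaining hypotheses of Theorem~\ref{thmA}, in the form given in~\eqref{prfA}. Condition~(a) implies~(c) by Lemma~\ref{sdperp}(b).

Assume~(b), and choose Tate (co)resolutions $T\to W\to M$ and $N\to V\to S$ by Proposition~\ref{exist}. The module $M$ and the terms of $W$ and $T$ lie in $\cA_{\Bd}$. By Fact~\ref{sdm}(a), so does $\Omega_iT\cong\Omega_iW$ for $i\gg0$, and then so does every $\Omega_iT$. Likewise, $N$ and every $\Omega^iS$ lie in $\cB_B$. By Lemma~\ref{sdperp}(a), Theorem~\ref{core} applies.

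For the converse, assume that balance holds in degree $n$. Let $T$ be totally $\cW$-acyclic, and let $U\in\cV$ and $m\geq1$. A shift of $T$ gives a Tate resolution of $\Omega_{m-n}T$, and $U\to U\to0$ is a Tate coresolution of $U$. Since $\cW\perp\cV$, Lemma~\ref{shift}(a) yields
$$\Ext^m(\Omega_0T,U)\cong\HH^m\Hom(T,U)\cong\Tate^n_{\cP_B}(\Omega_{m-n}T,U)\cong\Tate^n_{\cI_{\Bd}}(\Omega_{m-n}T,U)=0.$$
Hence $\cG(\cW)\perp\cV$, and the dual argument gives $\cW\perp\cG(\cV)$. \qed
\end{para}

In~\cite[(6.2)]{SSW}, condition~(c) is invoked for all $B$ and $C$. We finish by showing that it can fail. The complex $X(t)$ below, and the device of tensoring it over $k$ with a second complex, also appear in work of Zhang~\cite{Z} on Gorenstein flatness.

\begin{para}\label{prfC}
\emph{Proof of Theorem~\ref{thmC}.}
Let $k$ be a field and $\Lambda=k[x,y]/(x,y)^2$. The dualizing module $D=\Hom_k(\Lambda,k)$ has the dual basis $1^*,x^*,y^*$. Let $F$ be a vector space with basis $v_0,v_1,\dots$, and define endomorphisms $s_1,s_2,t_1,t_2$ of $F$ by
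$$s_1v_i=v_{2i},\qquad s_2v_i=v_{2i+1},\qquad t_ps_q=\delta_{pq}\id_F.$$
For a pair $f=(f_1,f_2)$ of endomorphisms of $F$, let $X(f)$ be the complex with $\Lambda\otimes_kF$ in every degree and differential $x\otimes f_1+y\otimes f_2$.

This differential kills $(x\otimes F)\oplus(y\otimes F)$ and maps $1\otimes F$ into it by the column $\binom{f_1}{f_2}$. So $X(f)$ is exact if and only if the column is bijective. The differential of $D\otimes_\Lambda X(f)$ kills $1^*\otimes F$ and maps $(x^*\otimes F)\oplus(y^*\otimes F)$ into it by the row $(f_1\ f_2)$. So this complex is exact if and only if the row is bijective.

The column of $t$ and the row of $s$ are mutually inverse. On the other hand, the column of $s$ misses $(0,v_0)$, and the row of $t$ kills $(v_0,-v_1)$. Thus $X(t)$ and $D\otimes_\Lambda X(s)$ are exact, while $X(s)$ and $D\otimes_\Lambda X(t)$ have homology in every degree.

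Now set
$$R=\Lambda\otimes_k\Lambda,\qquad C=D\otimes_k\Lambda,\qquad E=D\otimes_kD,\qquad T=X(t)\otimes_kX(s),$$
where $T$ is totalized with direct sums. The $R$-module $C$ is semidualizing, being a flat base change of $D$. The module $E\cong\Hom_k(R,k)$ is injective, and $T$ is a complex of free $R$-modules. The K\"unneth formula over $k$ shows that $T$ and $E\otimes_RT$ are exact, and that for every $n$
$$\HH_n(C\otimes_RT)\cong\bigoplus_i\HH_i(D\otimes_\Lambda X(t))\otimes_k\HH_{n-i}(X(s))\neq0.$$
Every projective $R$-module has the form $R\otimes_kQ\cong\Hom_k(E,Q)$ for a vector space $Q$, and $\Hom_R(T,\Hom_k(E,Q))\cong\Hom_k(E\otimes_RT,Q)$ is exact. Hence $T$ is totally $\cP_R$-acyclic.

Take $M=\Omega_0T\in\cG(\cP_R)$ and $N=\Hom_R(C,E)\in\cI_C$. As $N\cong\Hom_k(C,k)$, one has
$$\Tate^n_{\cP_R}(M,N)\cong\Hom_k(\HH_n(C\otimes_RT),k)\neq0$$
for all $n$, whereas the Tate coresolution $N\to N\to0$ gives $\Tate^n_{\cI_C}(M,N)=0$. Finally, $B=R$ is $\mathrm G_C$-projective by Fact~\ref{sdm}(b), and $\Bd\cong C$. \qed
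\end{para}

\end{document}
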